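\documentclass[prd,preprint,aps,amsfonts,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{All-Orders Bounds on Lorentz-Conserving Noncommutative Gauge Theory from Drell-Yan Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Lorentz-conserving noncommutative gauge theory the action is averaged over the tensor $\theta^{\mu\nu}$ with an unknown weight function. Existing limits on the noncommutativity scale $\Lambda_{NC}$ reach about 300 GeV and rest on the first term of an expansion in $\theta$. We show that, to all orders in $\theta$, tree-level four-fermion amplitudes depend on a single form factor, which is insensitive to the choice of Seiberg-Witten map. For weights that are positive in Euclidean signature we derive the best possible lower bound on this form factor at given $\Lambda_{NC}$. Charged-current Drell-Yan data from ATLAS then give $\Lambda_{NC}>1.5$ TeV (95\% C.L.) for every such weight. If only the photon couplings are modified, CMS dimuon data give $\Lambda_{NC}>0.9$ TeV. We also show that the leading correction to $e^+e^-\to\gamma\gamma$, the source of the 160 GeV limit from LEP, depends on the map and can be made to vanish.
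\end{abstract}

\maketitle

\section{Introduction}

Whether spacetime coordinates commute at short distances is a question that experiment can address. If their commutator is a constant matrix, it selects directions in spacetime, and precision tests of Lorentz invariance leave little room for it~\cite{Carroll}. Carlson, Carone and Zobin (CCZ)~\cite{CCZ} avoided these tests by building QED on the algebra of Doplicher, Fredenhagen and Roberts~\cite{DFR},
\begin{equation}
[\hat x^\mu,\hat x^\nu]=i\hat\theta^{\mu\nu},\qquad
[\hat\theta^{\mu\nu},\hat x^\lambda]=[\hat\theta^{\mu\nu},\hat\theta^{\alpha\beta}]=0 .
\label{eq:alg}
\end{equation}
The commutator is now a Lorentz tensor operator, and the action is averaged over its values with a weight $W(\theta)$. Related constructions were developed by Morita and collaborators~\cite{Morita,Kase}. Because the resulting theory is Lorentz invariant, it is tested mainly by high-energy scattering.

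Conroy, Kwee and Nazaryan (CKN)~\cite{CKN} computed the $e^+e^-$ and $e^-e^-$ cross sections at order $\theta^2$. Their strongest limit, $\Lambda_{NC}>160$ GeV, came from $e^+e^-\to\gamma\gamma$ at LEP. Haghighat and Ettefaghi reached about 300 GeV with deep inelastic scattering~\cite{HE}, which is the best limit known to us. They later extended the theory to the standard model (SM) and obtained 112 GeV from the neutral current~\cite{EH}. Carone and Kwee~\cite{CK} avoided the expansion in $\theta$ in a version of the theory without a Seiberg-Witten map. For one particular weight they found 172 GeV, with a different definition of the scale. The LHC limits on canonical noncommutativity~\cite{canon} assume a fixed $\theta^{\mu\nu}$ and do not apply here.

Two difficulties stand in the way of a TeV-scale limit. First, the most sensitive LHC events have $\hat s>\Lambda_{NC}^2$, where the unknown higher moments of $W$ matter. Second, the Seiberg-Witten map~\cite{SW} is not unique~\cite{AK}. We will see that, once the action is averaged, different maps give different cross sections.

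In this paper we remove both difficulties for four-fermion processes. Their tree amplitudes are the ordinary ones with a form factor ${\cal F}$ at each vertex, and for every positive weight and massless fermions
\begin{equation}
{\cal F}(q^2)\ \ge\ \frac{\sinh x}{x},\qquad x=\frac{\sqrt3\,|q^2|}{4\Lambda_{NC}^2}.
\label{eq:main}
\end{equation}
This inequality converts published Drell-Yan event counts directly into a limit. The result, $\Lambda_{NC}>1.5$ TeV, improves the best earlier limit by a factor of five, or about 600 in $\langle\theta^2\rangle$.

Section II specifies the action, the allowed maps and the weights. In Section III we derive the form factor and Eq.~(\ref{eq:main}), and reexamine diphoton production. Section IV contains the comparison with data, and Section V our conclusions.

\section{Algebra and Gauge Theory Formulation}

Functions on the algebra (\ref{eq:alg}) are multiplied with the star product
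$f\star g=f\exp(\frac i2\overleftarrow\partial_\mu\theta^{\mu\nu}\overrightarrow\partial_\nu)g$.
Writing $\langle\cdots\rangle$ for the normalized average with weight $W$, the CCZ action is $S=\langle S_\theta\rangle$, where
\begin{equation}
S_\theta=\int d^4x\left[-\tfrac14\hat F_{\mu\nu}\star\hat F^{\mu\nu}
+\bar{\hat\psi}\star\left(K\hat\psi+e\gamma^\mu\hat A_\mu\star\hat\psi\right)\right],
\qquad K=i\gamma^\mu\partial_\mu-m .
\label{eq:action}
\end{equation}
In the SM version~\cite{EH}, $e\hat A_\mu$ is replaced by the gauge field in the representation of each fermion, and a Higgs sector is added. We neglect the Yukawa couplings of the light fermions.

The hatted fields are power series in $\theta$ built from ordinary fields. We allow any Seiberg-Witten map with the following properties:
\begin{enumerate}
\item $\hat A=A+O(A^2)$, and $\hat A$ contains only gauge fields.
\item Each matter field is mapped linearly, with $\hat\psi=\psi+O(A\psi)$.
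\item If there is a Higgs field $\Phi$, then for constant $\Phi$ the difference $\hat\Phi-\Phi$ has no term linear in $A$.
\end{enumerate}
The standard solutions~\cite{Jurco,Calmet}, including the one used by CKN, are of this form. Since $\int f\star g=\int fg$, these conditions make the quadratic part of $S_\theta$ equal to that of the ordinary theory, so no propagator is modified. Dropping the third condition would add terms proportional to the squared gauge boson masses, smaller than those we keep by $M_W^2/q^2$ at each order in $\theta$.

For a parity-invariant weight the second moment is
\begin{equation}
\langle\theta^{\mu\nu}\theta^{\rho\sigma}\rangle=\kappa\,(g^{\mu\rho}g^{\nu\sigma}-g^{\mu\sigma}g^{\nu\rho}),
\qquad \kappa=\frac{\langle\theta^2\rangle}{12}=\frac1{\Lambda_{NC}^4},
\label{eq:second}
\end{equation}
which is the definition of $\Lambda_{NC}$ used in Refs.~\cite{CCZ,CKN}. We also need the higher moments of $p\theta p'\equiv p_\mu\theta^{\mu\nu}p'_\nu$. Lorentz invariance alone gives
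\begin{equation}
\langle(p\theta p')^{2n+1}\rangle=0,\qquad
\langle(p\theta p')^{2n}\rangle=(-\Delta)^n\langle(\theta^{12})^{2n}\rangle,\qquad
\Delta=(p\cdot p')^2-p^2p'^2 .
\label{eq:moments}
\end{equation}
To see this, suppose that $p$ and $p'$ span a spacelike plane, and transform it to the $(1,2)$ plane. Then $p\theta p'=\theta^{12}(p_1p_2'-p_2p_1')$, and the square of the bracket is $-\Delta$. Odd moments vanish because a rotation by $\pi$ about the first axis reverses $\theta^{12}$. Such pairs $(p,p')$ form an open set and both sides of Eq.~(\ref{eq:moments}) are polynomials, so the identities hold for all momenta.

CCZ took $W$ to be positive, but this cannot be meant literally in Minkowski signature. Equation~(\ref{eq:second}) gives $\langle(\theta^{12})^2\rangle=-\langle(\theta^{01})^2\rangle$, so a positive invariant weight would force $\theta=0$. The normalization problem for $W$ is discussed in Refs.~\cite{Kase,CK}. We follow Morita~\cite{Morita} in defining the average in Euclidean signature and continuing the result. His calculations use a Gaussian, whereas we leave the shape free.

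By a {\it positive weight} we therefore mean any $O(4)$-invariant probability distribution of Euclidean $\theta^{\mu\nu}$ with finite moments. Its Minkowski moments are obtained by the replacement $\delta^{\mu\nu}\to-g^{\mu\nu}$, which leaves the moments of $\theta^{12}$ unchanged. Every nontrivial positive weight has $\kappa>0$. We will say explicitly where positivity is used.

\section{Collider Signatures}

\subsection{Dilepton Production and Other Four-Fermion Processes}

By conditions 1 and 2 the action is bilinear in the fermions, so it has no four-fermion vertex. A tree diagram with four external fermions thus consists of two cubic vertices joined by an ordinary gauge boson propagator.

Write $\hat\psi=\psi+\chi+O(A^2)$, where $\chi$ is linear in both $A$ and $\psi$ and contains all orders in $\theta$. The terms of Eq.~(\ref{eq:action}) with two fermions and one gauge field are
\begin{equation}
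e\,\bar\psi\gamma^\mu(A_\mu\star\psi)+\bar\chi K\psi+\bar\psi K\chi .
\label{eq:cubic}
\end{equation}
The map enters only through $\chi$. Both fermion legs of each vertex are external, so the last two terms vanish by the Dirac equation, after an integration by parts in the last one. This holds whether or not the gauge boson is on shell. The first term gives the ordinary vertex times $\exp(\pm\frac i2p\theta p')$, where $p$ and $p'$ are the fermion momenta.

Each vertex is averaged separately, because the average is part of the action. By Eq.~(\ref{eq:moments}), the ordinary vertex is multiplied by
\begin{equation}
{\cal F}=\sum_{n\ge0}\frac{z^{2n}}{(2n)!}\langle(\theta^{12})^{2n}\rangle
=\langle\cosh(z\,\theta^{12})\rangle,\qquad z=\frac{\sqrt\Delta}{2}.
\label{eq:F}
\end{equation}
For fermions of mass $m$ and boson momentum $q$, one has $z^2=q^2(q^2-4m^2)/16$ in both scattering and annihilation. The argument does not involve the charge, the chirality or the group generator. The same ${\cal F}$ therefore appears for the photon, $W$ and $Z$, and for quarks and leptons.

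From now on we set $m=0$, so that $z=|q^2|/4$. Each exchange diagram is multiplied by ${\cal F}(q^2)^2$. For example, the spin-averaged Bhabha matrix element is
\begin{equation}
\overline{|{\cal M}|^2}=2e^4\left[{\cal F}(s)^4\frac{t^2+u^2}{s^2}
+2{\cal F}(s)^2{\cal F}(t)^2\frac{u^2}{st}+{\cal F}(t)^4\frac{s^2+u^2}{t^2}\right].
\label{eq:bhabha}
\end{equation}
Dropping the terms with ${\cal F}(t)$ gives $e^+e^-\to\mu^+\mu^-$, and $s\leftrightarrow u$ gives M\o ller scattering. The expansion ${\cal F}=1+\langle\theta^2\rangle q^4/384+\cdots$ reproduces the CKN vertex.

Averaged Moyal phases were used as vertex factors in Refs.~\cite{Morita,CK}, and Eq.~(\ref{eq:bhabha}) has the form found in Ref.~\cite{CK} with no map. The derivation above shows that this form is exact in the gauge-invariant theory, for every allowed map.

\subsection{A Lower Bound on the Form Factor}

Now let the weight be positive. Split the Euclidean tensor $\theta^{\mu\nu}$ into its self-dual and anti-self-dual parts. These are three-vectors $\vec\theta_\pm$, with third components $(\theta^{12}\pm\theta^{34})/2$ and lengths $r_\pm$. The group $SO(4)$ rotates them independently. At fixed $r_\pm$ their directions are therefore independent and uniformly distributed.

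One component of a uniformly oriented vector of length $r$ is uniform on $[-r,r]$. Since $\theta^{12}=\theta_+^3+\theta_-^3$, it follows that
\begin{equation}
{\cal F}=\left\langle h(r_+^2z^2)\,h(r_-^2z^2)\right\rangle,\qquad
\langle r_+^2+r_-^2\rangle=3\kappa ,
\end{equation}
where
\begin{equation}
h(w)=\frac{\sinh\sqrt w}{\sqrt w}=\sum_{n\ge0}\frac{w^n}{(2n+1)!}=\prod_{j\ge1}\left(1+\frac{w}{j^2\pi^2}\right).
\end{equation}
Comparing the products factor by factor gives $h(w_1)h(w_2)\ge h(w_1+w_2)$ for $w_1,w_2\ge0$. The power series shows that $h$ is convex for $w\ge0$. Jensen's inequality then yields
\begin{equation}
{\cal F}\ \ge\ \left\langle h\big((r_+^2+r_-^2)z^2\big)\right\rangle\ \ge\ h(3\kappa z^2),
\label{eq:ineq}
\end{equation}
which is Eq.~(\ref{eq:main}). Both steps also hold separately for each Taylor coefficient in $z^2$, so no assumption about the convergence of Eq.~(\ref{eq:F}) is needed.

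The bound cannot be improved. Take an equal mixture of purely self-dual and purely anti-self-dual tensors, each of fixed length $r=\sqrt{3\kappa}$. This weight is $O(4)$ invariant and gives equality at every $q^2$. For comparison, a Gaussian weight gives ${\cal F}=\exp(\kappa z^2/2)$.

\subsection{Drell-Yan Production}

All tree diagrams for $q\bar q\to\ell^+\ell^-$ and $q\bar q'\to\ell\nu$ are $s$-channel exchanges. For every flavor, helicity and angle,
\begin{equation}
d\hat\sigma={\cal F}(\hat s)^4\,d\hat\sigma_{SM}.
\label{eq:DY}
\end{equation}
The factor depends only on $\hat s$. It therefore acts as an event weight on the SM prediction, which already includes the parton distributions and the detector acceptance.

Let $R$ be the ratio of the Drell-Yan yield to its SM value in a sample with $\hat s\ge M^2$. Since $h$ is increasing, any positive weight gives
\begin{equation}
R\ \ge\ \left(\frac{\sinh x}{x}\right)^4,\qquad x=\frac{\sqrt3\,M^2}{4\Lambda_{NC}^2}.
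\label{eq:R}
\end{equation}
This applies to a cut $m_{\ell\ell}>M$. It also applies to a cut $m_T>M$ on the transverse mass, because $m_T\le\sqrt{\hat s}$.

The QED analysis of CKN leaves the weak vertices unmodified, and it is useful to have a version of Eq.~(\ref{eq:R}) under that assumption. For $\hat s\gg M_Z^2$ the four neutral-current helicity amplitudes are proportional to
\begin{equation}
a_i=\frac{T_3^qT_3^\ell}{\sin^2\theta_W}+\frac{Y^qY^\ell}{\cos^2\theta_W},
\end{equation}
of which the photon supplies $Q=Q_qQ_\ell$. With $\delta={\cal F}^2-1\ge0$, modifying only the photon changes $a_i$ to $a_i+Q\delta$. The four helicities have equal acceptance under cuts symmetric in $\ell^+$ and $\ell^-$. The rate is thus multiplied by
\begin{equation}
1+2c_1\delta+c_2\delta^2,\qquad c_1=\frac{Q\sum a_i}{\sum a_i^2},\qquad c_2=\frac{4Q^2}{\sum a_i^2}.
\end{equation}
For $\sin^2\theta_W=0.23$, $(c_1,c_2)=(0.75,0.74)$ for up quarks and $(0.38,0.36)$ for down quarks. Since $2\delta+\delta^2={\cal F}^4-1$, any flavor mixture satisfies
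\begin{equation}
R\ \ge\ 1+0.35\left[\left(\frac{\sinh x}{x}\right)^4-1\right]\qquad\mbox{(photon only)}.
\label{eq:Rphoton}
\end{equation}

\subsection{Diphoton Production, $e^+e^-\to\gamma\gamma$}

The argument following Eq.~(\ref{eq:cubic}) does not cover processes with two external photons. We now show that these do depend on the map. Let $\hat\psi[\psi,A]$ be the CKN map, and consider
\begin{equation}
\hat\psi_a[\psi,A]=\hat\psi[(1+\varphi)\psi,A],\qquad \varphi=a\,e\,\theta^{\mu\nu}F_{\mu\nu},
\label{eq:family}
\end{equation}
with $a$ real. Since $\varphi$ is gauge invariant, each $\hat\psi_a$ is a Seiberg-Witten map, and each satisfies condition 2. This freedom is familiar in the canonical theory~\cite{AK,Bichl}, where the effect of map ambiguities on amplitudes at order $\theta^2$ was studied in Ref.~\cite{AOR}.

Define $\Theta^\alpha{}_\nu=\frac i2\bar\psi\gamma^\alpha\overleftrightarrow D_\nu\psi$, with $D=\partial-ieA$. The massless Dirac Lagrangian is ${\cal L}_0=\Theta^\alpha{}_\alpha$. At first order the CKN map has $\chi=-\frac e2\theta^{\mu\nu}A_\mu\partial_\nu\psi$. Inserting this in Eq.~(\ref{eq:cubic}) and integrating by parts gives
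\begin{equation}
-\frac e4\theta^{\mu\nu}F_{\mu\nu}\,\bar\psi K\psi+\frac{ie}2\theta^{\mu\nu}F_{\mu\alpha}\,\bar\psi\gamma^\alpha\partial_\nu\psi .
\end{equation}
The anti-Hermitian part is a total derivative by the Bianchi identity. The gauge-invariant completion is the known first-order Lagrangian~\cite{Carroll},
\begin{equation}
{\cal L}_1=-\frac e4\theta^{\mu\nu}F_{\mu\nu}\,{\cal L}_0+\frac e2\theta^{\mu\nu}F_{\mu\alpha}\Theta^\alpha{}_\nu .
\end{equation}

Under $\psi\to(1+\varphi)\psi$, the tensor $\Theta^\alpha{}_\nu$ is multiplied by $(1+\varphi)^2$, because its derivative is antisymmetrized. The first-order change in the Lagrangian averages to zero. At second order, using $\langle\varphi\,\theta^{\mu\nu}\rangle=2ae\kappa F^{\mu\nu}$, the change is
\begin{equation}
\langle\varphi^2{\cal L}_0+2\varphi{\cal L}_1\rangle
=e^2\kappa\left[(2a^2-a)F_{\mu\nu}F^{\mu\nu}{\cal L}_0+2aF^{\mu\nu}F_{\mu\alpha}\Theta^\alpha{}_\nu\right].
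\end{equation}
This contains no cubic vertex, so it affects $e^+e^-\to\gamma\gamma$ only as a contact term, in which ${\cal L}_0$ vanishes on shell. What remains is
\begin{equation}
\delta{\cal L}=C\,T^{\mu\nu}\Theta_{\mu\nu},\qquad C=-2ae^2\kappa ,
\end{equation}
where $T^{\mu\nu}=-F^{\mu\alpha}F^\nu{}_\alpha+\frac14g^{\mu\nu}F^2$ is the photon stress tensor.

The effect of this operator is easiest to find in the crossed process $e(p)\gamma(k)\to e(p')\gamma(k')$. The nonzero matrix elements conserve helicity and are
\begin{equation}
\langle p'|\Theta^{\mu\nu}|p\rangle=\tfrac12j^\mu(p+p')^\nu,\qquad
\langle k'|T^{\mu\nu}|k\rangle=\tfrac12J^\mu J^\nu .
\end{equation}
Here $j^\mu=\bar u(p')\gamma^\mu u(p)$, and $J^\mu$ is the same spinor current formed from $k$ and $k'$, with the sign of the photon helicity. One has $|J\cdot(p+p')|=2\sqrt{-su}$, while $|J\cdot j|$ is $2s$ for equal helicities and $-2u$ for opposite ones. Including the QED term, the two amplitudes are
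\begin{equation}
-2e^2\sqrt{-s/u}+Cs\sqrt{-su},\qquad -2e^2\sqrt{-u/s}-Cu\sqrt{-su}.
\end{equation}
The relative signs are fixed by the common forward limit $-2e^2+Cs^2$. In both cases the QED amplitude is multiplied by $1+Csu/(2e^2)$.

After crossing, the annihilation cross section acquires a relative correction $-2a\kappa\,tu$. For $a=0$, CKN found the relative correction $-\kappa\,tu/8$. Adding the two, with $tu=s^2\sin^2\vartheta/4$ for scattering angle $\vartheta$, we obtain
\begin{equation}
\frac{d\sigma}{d\cos\vartheta}=\left(\frac{d\sigma}{d\cos\vartheta}\right)_{QED}
\left[1-(1+16a)\frac{s^2\sin^2\vartheta}{32\Lambda_{NC}^4}\right]+O(\theta^4).
\label{eq:gg}
\end{equation}
The correction vanishes for $a=-1/16$ and is reversed for $a=-1/8$. The LEP diphoton limit thus constrains $(1+16a)/\Lambda_{NC}^4$, and becomes a limit on $\Lambda_{NC}$ only after a map is chosen.

This does not contradict the invariance of the $S$ matrix under field redefinitions. At fixed $\theta$, the new contact term is cancelled by diagrams with two vertices of order $\theta$. Averaging the action removes those vertices and keeps the contact term.

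\section{Bounds on $\Lambda_{NC}$ from Colliders}

We use published event counts at $\sqrt s=13$ TeV. Our main input is the highest transverse-mass bin of the ATLAS $e\nu$ search with 139 fb$^{-1}$~\cite{ATLAS}. For $m_T>3$ TeV, no event was observed and $1.3\pm0.5$ were expected. ATLAS reports that Drell-Yan $W$ production makes up between about 69\% and 95\% of the expectation in this channel, and we take the lower figure. We use electrons because their $m_T$ resolution is about 1\%, whereas the muon momentum resolution in this region is 12--30\%. The muon count, 2 against $2.3\pm0.9$, also agrees with the SM.

As in Ref.~\cite{CKN}, noncommutativity is included at tree level and radiative corrections are taken from the SM. We also take the parton distributions and the other backgrounds from the experimental analyses, and we neglect smearing across the lower edge of a bin. If $b\pm\Delta b$ is the SM expectation and $f$ its Drell-Yan fraction, the mean count is
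\begin{equation}
\mu=b\,[1+f(R-1)] .
\end{equation}

We let the full relative uncertainty $\Delta b/b$ act on $\mu$, signal included, through a gamma-distributed factor of unit mean. With $k=(b/\Delta b)^2$, the probabilities of zero and one event are
\begin{equation}
P(0|\mu)=(1+\mu/k)^{-k},\qquad P(1|\mu)=\mu\,(1+\mu/k)^{-k-1}.
\end{equation}
For $n$ observed events, the 95\% limit $\mu_{95}$ follows from the $CL_s$ condition~\cite{Read},
\begin{equation}
\frac{P(N\le n|\mu_{95})}{P(N\le n|b)}=0.05 .
\end{equation}

For the ATLAS bin, $n=0$ and $k=6.76$, so
\begin{equation}
\mu_{95}=(k+b)\,20^{1/k}-k=5.79,\qquad R<1+\frac{5.79/1.3-1}{0.69}=6.01 .
\end{equation}
Equation~(\ref{eq:R}) then requires $\sinh x/x<1.566$, or $x<1.713$. With $M=3$ TeV,
\begin{equation}
\Lambda_{NC}>M\left(\frac{\sqrt3}{4\times1.713}\right)^{1/2}=1.5\ {\rm TeV}\qquad(95\%\ {\rm C.L.}).
\label{eq:limit}
\end{equation}
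Under the assumptions just stated, this limit holds to all orders in $\theta$, for every positive weight and every allowed map.

Table~\ref{tab:limits} repeats the calculation with the CMS $e\nu$~\cite{CMSW} and dilepton~\cite{CMSll} samples. When samples are summed, their uncertainties are added linearly. For the CMS $e\nu$ sample, with one event observed and $1.16\pm0.24$ expected, we assume the same $f$ as for ATLAS. For the dilepton samples we take $f=0.85$, slightly below the tabulated Drell-Yan fractions. There we approximate the count by a Gaussian of variance $\mu+\mu^2/k$, with a half-integer continuity correction.

\begin{table}
\caption{\label{tab:limits}Limits at 95\% C.L. for positive weights. Mass ranges and limits are in TeV. Entries marked $\dagger$ contain CMS values that we have not rechecked against the published tables. The limits quoted in the abstract do not use them.}
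\begin{ruledtabular}
\begin{tabular}{llccccccc}
Sample & Range & $n$ & $b\pm\Delta b$ & $f$ & $\mu_{95}$ & $R_{\max}$ & $x_{\max}$ & $\Lambda_{NC}>$\\
\hline
ATLAS $e\nu$ & $m_T>3$ & 0 & $1.3\pm0.5$ & 0.69 & 5.79 & 6.01 & 1.713 & 1.50\\
ATLAS+CMS $e\nu$ & $m_T>3$ & 1 & $2.46\pm0.74^\dagger$ & 0.69 & 7.67 & 4.07 & 1.501 & 1.61\\
CMS $\mu\mu$ & 1.3--1.8 & 183 & $195\pm13$ & 0.85 & 231.3 & 1.22 & 0.548 & 1.15\\
CMS $ee+\mu\mu$ & $>1.8$ & $79^\dagger$ & $73.5\pm7.0^\dagger$ & 0.85 & 105.5 & 1.51 & 0.796 & 1.32\\
\end{tabular}
\end{ruledtabular}
\end{table}

If only the photon vertex is modified, Eq.~(\ref{eq:Rphoton}) replaces Eq.~(\ref{eq:R}). The dimuon bin then gives $x<0.864$, or
\begin{equation}
\Lambda_{NC}>0.92\ {\rm TeV}\qquad(95\%\ {\rm C.L.},\ \mbox{photon only}),
\end{equation}
and the last row of the table gives 1.08 TeV. These are the numbers to compare with earlier limits obtained in pure noncommutative QED.

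The limit (\ref{eq:limit}) responds weakly to the assumptions behind it. Removing all other backgrounds from the noncommutative prediction lowers it to 1.49 TeV. Halving the Drell-Yan fraction, as a generous allowance for radiative corrections and parton distributions, lowers it to 1.39 TeV. Keeping the form factor only at the lepton vertex gives 1.24 TeV. Had ATLAS seen one event, the limit would be 1.45 TeV.

The tree amplitude grows without bound and must eventually be modified by unitarity, but we have not exploited this growth. Equation~(\ref{eq:R}) assigns to every event the enhancement at the lower edge of its bin. In the range $1.15<\Lambda_{NC}<1.5$ TeV, which the dimuon bin leaves open, the amplitude we use is at most about ten times the SM one and is still perturbative.

Finally, consider weights that are not positive. Their moments are not related by inequalities, and $\kappa$ can vanish while ${\cal F}$ differs from one, as it does for the weight of Ref.~\cite{CK}. The data then constrain ${\cal F}$ itself. Applying the $CL_s$ condition to a deficit in the dimuon bin gives $\mu>154$. Together with Table~\ref{tab:limits}, this yields
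\begin{equation}
0.75<\overline{{\cal F}^4}<1.22\qquad(1.3\ {\rm TeV}<m_{\mu\mu}<1.8\ {\rm TeV}),
\end{equation}
where the bar is an average over SM Drell-Yan events and each side holds at 95\% C.L. If the series is truncated at order $\theta^2$, as in earlier work, then ${\cal F}^4=1+\kappa\hat s^2/8$. It follows that $|\kappa|<0.70\ {\rm TeV}^{-4}$, or $|\kappa|^{-1/4}>1.09$ TeV for either sign of $\kappa$.

Analyticity cannot be used to prefer one sign. The four-photon Lagrangian of CCZ is $2\pi\alpha\kappa[2({\bf E}\cdot{\bf B})^2-({\bf E}^2-{\bf B}^2)^2]$, while forward dispersion relations at tree level require both structures to have nonnegative coefficients~\cite{Adams}. Each sign of $\kappa$ violates one of these conditions, in keeping with the nonlocality of the theory~\cite{Saxell}.

\section{Conclusion}

We have determined the tree-level four-fermion amplitudes of Lorentz-conserving noncommutative gauge theory to all orders in $\theta$. They depend on one form factor, which is the same for all allowed Seiberg-Witten maps. For positive weights it obeys the optimal bound (\ref{eq:main}). The diphoton cross section is not universal in this way: its leading correction can take either sign or vanish, depending on the map.

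ATLAS data give $\Lambda_{NC}>1.5$ TeV at 95\% C.L. in the SM version of the theory, and CMS data give $\Lambda_{NC}>0.9$ TeV if only QED is modified. The earlier limits were 160 GeV from LEP and about 300 GeV from deep inelastic scattering. Our limits treat noncommutativity at tree level, and their validity to all orders in $\theta$ relies on the positivity of the Euclidean weight. They use only the lower edge of each mass bin, so an event-by-event reweighting with Eq.~(\ref{eq:DY}) should strengthen them.

\end{document}
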